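# Decay rate of a solitary wave on the Fermi-Pasta-Ulam ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** The loss of stability of a solitary wave on a Fermi-Pasta-Ulam β ring of $N$ particles is studied analytically. For a wave of speed $c$ and Mach number $M$, the largest Floquet exponent is proved to be $\gamma=(c/N)[\ln\min(N,M)+O(1)]$ whenever $N$ and $M$ are large, whatever their ratio. The bounded term is determined, up to $o(1)$, by one scattering amplitude of the quartic lattice. This gives the lifetime and the mean free path of a weakly perturbed wave. The numerically observed law $\gamma\propto\beta^{1/4}$ holds for $M\gg N$ and acquires a logarithmic factor for $N\gg M$. At fixed energy per particle the rate vanishes as $N^{-3/4}\ln N$.

## I. Introduction

Heat conduction in one-dimensional lattices is often anomalous [1], and solitary waves are among the proposed carriers of the energy. Their role depends on how far they travel before they lose stability.

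Yuan and Zheng [2] examined this question numerically on the Fermi-Pasta-Ulam β (FPU-β) lattice with 50 particles. They found that the energy outside the wave grows exponentially, at a rate which scales as $\beta^{1/4}$ for large $\beta$. After multiplication by 50, this rate followed the geometric estimate [3] of the largest Lyapunov exponent. They inferred a mean free path independent of $\beta$. Further simulations showed that the wave can lose stability on a ring even when its initial tail is removed [4].

On the infinite lattice, solitary waves exist [5] and are known to be stable near the sound speed [6], in the Toda lattice [7], and at high energy for singular potentials [8]. On a ring, stability is a Floquet problem modulo shifts [9]. James [10] solved it numerically for periodic waves in granular chains and found an instability that weakens at long wavelength. Finite-size instabilities are also known for breathers [11], and there is a general theory of spectra on large domains for partial differential equations [12]. To our knowledge, neither the instability of a fast FPU-β wave on a long ring nor the size of its rate has been proved.

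In this paper we prove the instability and obtain the rate, with matching upper and lower bounds that are uniform in size and speed. The instability is caused by amplification of phonons at each passage of the wave. Section III states the result. Sections IV and V analyze a single passage, and Sec. VI sums over the passages.

## II. The Fermi-Pasta-Ulam ring

The Hamiltonian is
$$H=\sum_{n=1}^N\Big[\frac{p_n^2}{2}+\frac k2r_n^2+\frac\beta4r_n^4\Big],\qquad r_n=q_n-q_{n+1},$$
where $k\ge0$, $\beta>0$, and $p_n,r_n$ have period $N$. The total compression $\sum r_n$ is conserved and depends on how the ring is closed.

For a function $v(x)$ we write
$$v_\pm(x)=v(x\pm\tfrac12),\qquad \nabla v=v_+-v_-,\qquad Av(x)=\int_{x-1/2}^{x+1/2}v .$$
An $N$-periodic profile $S$ gives a traveling wave $r_n=c\beta^{-1/2}[d+S(ct-n)]$ if
$$S=A^2F_S,\qquad F_S=\varepsilon^2S+3dS^2+S^3,\qquad \varepsilon^2=k/c^2+3d^2 .\tag{1}$$
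Here $d$ is a background strain, which may be zero. The Mach number $M=1/\varepsilon\le\infty$ is the ratio of $c$ to the sound speed of the background. We put
$$L=\min(N,M).$$
As $L\to\infty$, Eq. (1) becomes the equation of the quartic solitary wave on the line,
$$R=AW,\qquad W=AF,\qquad F=R^3 .\tag{2}$$

Evolve the linearized equations for a time $1/c$ and shift back by one site. Write the eigenvalues of this map as $e^\lambda$, with $\lambda=\sigma+i\theta$ and $|\theta|\le\pi$. The corresponding perturbations are $\delta r_n=e^{\lambda ct}U(ct-n)$, where $U$ is $N$-periodic and
$$(\partial_x+\lambda)^2U=\nabla^2(\varepsilon^2U+bU),\qquad b=6dS+3S^2 .\tag{3}$$
We call $\lambda$ an exponent and define the decay rate $\gamma=c\max\sigma$. Modes with $\sigma>0$ leave the total compression unchanged, because $\sum\delta r_n$ is affine in time. Quantities quadratic in the fastest mode grow at the rate $2\gamma$.

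## III. Lifetime of the circulating wave

**Theorem.** *There is a continuous function $\Gamma\ge0$ on $[0,\pi]$, not identically zero and independent of all parameters, with the following property. For all sufficiently large $L$, Eq. (1) has an even solution with one pulse per period, and*
$$\frac{N\gamma}{c}=\ln\Big\{M\max_{0\le\theta\le\pi}\Gamma(\theta)\Big|\sin\Big(\frac{2N}{M}\sin\frac\theta2\Big)\Big|\Big\}+o(1)\tag{4}$$
*uniformly as $L\to\infty$. For $M=\infty$ the braces are read as a limit. In particular the wave is unstable, and*
$$\gamma=\frac cN\big[\ln\min(N,M)+O(1)\big].\tag{5}$$

The function $\Gamma$ is defined in Eq. (17). Formula (4) has a simple interpretation, with time measured in units of $1/c$. When the wave crosses a static strain of wave number $\theta$ and unit amplitude, it leaves behind a strain rate $2\sin(\theta/2)\Gamma(\theta)$. This phonon oscillates at frequency $2\varepsilon\sin(\theta/2)$ until the wave returns a time $N$ later. The braces in Eq. (4) are the largest strain that the wave then meets.

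The rate also controls the nonlinear motion. Fix a wave with large $L$. Let $\tau(\delta)$ be the earliest time at which some trajectory starting within $\delta$ of its orbit reaches a distance $\delta_0$ from that orbit.

**Corollary.** *For each sufficiently small $\delta_0$, we have $\tau(\delta)/\ln(1/\delta)\to1/\gamma$ as $\delta\to0$.*

*Proof.* The derivative of the Poincaré map for one lap has spectral radius $e^{\gamma N/c}>1$. For any $\gamma'>\gamma$, there are a norm and a neighborhood in which the distance to the fixed point grows by at most $e^{\gamma'N/c}$ per lap. The return times tend to $N/c$ as the neighborhood shrinks, which gives the lower bound on $\tau$.

The strong unstable manifold [13] of the multipliers of largest modulus contains a trajectory that approaches the orbit in backward time faster than $e^{-\gamma''|t|}$, for every $\gamma''<\gamma$. Starting on this trajectory gives the upper bound. ∎

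## IV. Profile of the solitary wave

We first collect the properties of the limiting profile. We write $g\prec h$ if $|g|\le Ce^{C|x|}h$ for some $C$, and $g\asymp h$ if also $h\prec g$.

**Lemma 1.** *Equation (2) has a smooth, positive, even, log-concave solution that decays faster than any exponential. It satisfies $R'/R\prec1$ and, for $x\ge0$,*
$$F_-\asymp W\asymp R_+,\qquad F_+\asymp W^3,\qquad W_-\asymp R,\qquad W_+\asymp R^3 .\tag{6}$$
*For $x\le0$ the subscripts are interchanged.*

*Proof.* We apply the improvement argument of Herrmann [14] to log-concave functions. Maximize $\|AW\|_4^4$ over even log-concave $W\ge0$ with $\|W\|_2\le1$. Such functions obey $W\le|2x|^{-1/2}$ and $AW\le1$. By Helly's theorem and dominated convergence, the maximum $\mu$ is attained.

At a maximizer, $\tilde W=A[(AW)^3]$ is even and log-concave, since convolution preserves log-concavity [15]. Hölder's inequality and maximality give
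$$\|\tilde W\|_2^2\le\mu^{3/4}\|A\tilde W\|_4\le\mu\|\tilde W\|_2 .$$
Since $\int W\tilde W=\mu$, it follows that $\tilde W=\mu W$. Rescaling gives a solution of Eq. (2), and the equation implies positivity and smoothness.

For $x\ge1$, Eq. (2) gives
$$\tfrac18R(x-\tfrac12)^3\le R(x)\le R(x-1)^3 .$$
The upper bound yields the known doubly exponential decay [16]. The lower bound yields $-\ln R\le C9^{|x|}$, so $R'/R\prec1$ by convexity of $-\ln R$. The averages $W(x+\frac12)$ and $R(x+1)$ of $F$ are therefore $\asymp F(x)$ for $x\ge0$, which gives Eq. (6). ∎

We fix such a solution from now on. The next inequality is what excludes other instabilities.

**Lemma 2.** *Let $G(x)=\int_x^\infty FW_-$ and $D=W_-'/W_--F'/F$. Then $4GD>FW_-$ everywhere.*

*Proof.* Put $R_0=R(0)$, $\kappa=-R'/R$ and $\omega=-W'/W$. The last two functions are odd and nondecreasing. Since $\kappa$ is a weighted average of $\omega$ over a unit window, and $\omega$ is such an average of $3\kappa$,
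$$\omega_-\le\kappa\le\omega_+,\qquad \omega_-\le3\kappa\le\omega_+ .\tag{7}$$

Let $\rho=R(1)/R_0$. We have $\rho<1$, since Eq. (2) would extend a plateau on $[-1,1]$ to the whole line. Log-concavity gives $F(y+1)\le\rho^3F(y)$ for $y\ge0$. Hence
$$R(1)=\int_0^1\big[yF(y)+(1-y)F(1+y)\big]dy\le(1+\rho^3)\int_0^1(1-y)F\,dy=\tfrac12(1+\rho^3)R_0 .$$
This implies $\rho^2+\rho\le1$, so $\rho^3<1/4$.

On $[0,\frac12]$ we obtain $-R''=2F(x)-F(1-x)-F(1+x)\ge\frac34F$. For every $x\ge0$, Eq. (7) gives
$$R\kappa'=W_-(\kappa-\omega_-)+W_+(\omega_+-\kappa)\ge\tfrac23\omega_+W_+=\tfrac23[F(x)-F(x+1)]\ge\tfrac12F .$$
Thus $\kappa'\ge F/(2R_0)$ everywhere, and $\kappa'\ge3F/(4R_0)$ for $|x|\le\frac12$. With $I(s)=\int_{x-1}^sF$,
$$W_-D=3\int_{x-1}^x\kappa'(s)I(s)\,ds\ge\frac{3W_-^2}{4R_0}.\tag{8}$$
Also $W_-=W_+-R'$ and $F\ge-W_+'$, so
$$4G\ge R^4+2W_+^2 .\tag{9}$$

*Case $x\le0$.* For $y\ge0$ the function $W_++W_-$ is nonincreasing, so $-R'\le2[W(\frac12)-W_+]$. Multiply by $\frac34F\le-W_+'$ and integrate over $y\ge0$. This gives $W(\frac12)^2\ge\frac3{16}R_0^4$. By Eq. (9), $4G(x)\ge4G(0)\ge\frac{11}8R_0^4$. Equation (8) then gives $4GD\ge\frac{33}{32}R_0^3W_->FW_-$.

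*Case $x\ge\frac12$.* The bound on $R''$ gives
$$R_0-R(\tfrac12)\ge\tfrac34\int_0^{1/2}(\tfrac12-y)F\,dy\ge\tfrac3{32}R_0 .$$
Since $(29/32)^3<3/4$, we have $F(y+\frac12)<\frac34F(y)$ for $y\ge0$. Therefore
$$W(1)=\int_0^{1/2}[F(y+\tfrac12)+F(y+1)]\,dy<\tfrac12W(0),$$
and $W_+<W_-/2$ by log-concavity. Hence $D\ge2\kappa=2(W_--W_+)/R>W_-/R$, and Eq. (9) gives the claim.

*Case $0\le x\le\frac12$.* Here $\omega_-\le0$, so $D\ge3\kappa$. If $W_+\le\frac23W_-$, then $D\ge W_-/R$ and Eq. (9) again suffices. Otherwise, concavity of $R$ and $2xF\le W_-$ give
$$F(R_0-R)\le xF|R'|\le\tfrac12W_-(W_--W_+)\le2W_+^2,$$
so $4G\ge FR_0$. Using the better bound on $\kappa'$ in Eq. (8), together with $I(-\frac12)\le W_-/2$, we find
$$W_-D\ge\frac3{R_0}\Big[\frac38W_-^2-\frac18I(-\tfrac12)^2\Big]>\frac{W_-^2}{R_0}.$$
The claim follows. ∎

## V. Scattering of phonons by the wave

Fix $\nu\ge2$, and let $X$ be the space of continuous functions with finite norm $\sup e^{-\nu|x|}|U|$. On the line, the limit of Eq. (3) is described by
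$$T(\lambda)U=K_\lambda*(b_0U),\qquad K_\lambda=\nabla^2\big[\max(x,0)e^{-\lambda x}\big],\qquad b_0=3R^2 .$$
These operators are compact on $X$ and analytic for $\operatorname{Re}\lambda>-1$. At the origin, $T(0)U=A^2(b_0U)$.

### A. Absence of unstable modes on the line

**Proposition 1.** *For $\operatorname{Re}\lambda\ge0$ and $|\operatorname{Im}\lambda|\le\pi$, the operator $1-T(\lambda)$ is invertible unless $\lambda=0$. The kernel of $1-T(0)$ is spanned by $R'$.*

The proof uses a semidiscrete form of the Moutard transformation [17]. Seeking a monotone quantity in a transformed problem is an idea used by Martel [18] for the generalized Korteweg-de Vries equation.

*Proof.* Label particles by even $j$ and bonds by odd $j$. With profiles evaluated at $x=t-j/2$, set
$$(y_j,a_j,\eta_j)=(W,1,\tfrac12)\ \ (j\text{ even}),\qquad (y_j,a_j,\eta_j)=(F,b_0,\tfrac34)\ \ (j\text{ odd}).$$
Then $y$ is a positive solution of
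$$\dot u_j=a_j(u_{j-1}-u_{j+1}).\tag{10}$$

*Weights.* Define
$$m_j=y_jy_{j+1},\qquad G_j=\int_t^\infty m_j,\qquad B_j=a_jy_{j-1}y_{j+1},$$
$$\mu_j=\frac{G_j}{m_j}-\frac{G_{j-1}}{m_{j-1}},\qquad f_j=B_j\mu_j .$$
The difference $G_j-G_{j-1}$ equals $W^2/2$ for even $j$ and $R^4/4$ for odd $j$. In both cases it is $\eta_jy_j^2/a_j$. Consequently
$$f_j=\eta_jm_j+G_j\frac{\dot y_j}{y_j}=\eta_jm_{j-1}+G_{j-1}\frac{\dot y_j}{y_j}.\tag{11}$$
It follows that
$$f_{j+1}-f_j=(\eta_{j+1}-\eta_j)m_j+G_j\Big(\frac{\dot y_{j+1}}{y_{j+1}}-\frac{\dot y_j}{y_j}\Big)>0 .$$
For even $j$ the sign comes from Eq. (7), and for odd $j$ it is Lemma 2. Since $f_j\to0$ as $j\to-\infty$, all $f_j$ and $\mu_j$ are positive. Equation (11) also gives $\frac d{dt}(G_j/m_j)=\frac14-(f_j+f_{j+1})/m_j$, so
$$\dot\mu_j=\frac{f_{j-1}+f_j}{m_{j-1}}-\frac{f_j+f_{j+1}}{m_j}.\tag{12}$$

*Transformation.* Suppose that $U=T(\lambda)U+\iota e^{-\lambda x}$. Here $\iota=0$; the case $\iota=1$, $e^\lambda\ne1$ will be needed later. Put $\psi=e^{\lambda x}U$ and
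$$P=\int_{-\infty}^xb_0\psi,\qquad \varphi=-\frac{\iota}{2\sinh(\lambda/2)}+\int_{-\infty}^x\big(e^{-\lambda/2}P_+-e^{\lambda/2}P_-\big),$$
omitting the constant if $\iota=0$. Then $\psi=e^{-\lambda/2}\varphi_+-e^{\lambda/2}\varphi_-$. Taking $u_j=e^{\lambda j/2}\varphi$ for even $j$ and $u_j=e^{\lambda j/2}P$ for odd $j$ therefore solves Eq. (10), with $u_{j+2}(t+1)=e^\lambda u_j(t)$. Define
$$w_j=u_jy_{j+1}-y_ju_{j+1},\qquad e_j=\int_{-\infty}^ta_j(u_{j-1}y_{j+1}-y_{j-1}u_{j+1}) .$$
Differentiation shows that
$$w_j=e_j-e_{j+1},\qquad \dot e_j=B_j\Big(\frac{w_{j-1}}{m_{j-1}}+\frac{w_j}{m_j}\Big).\tag{13}$$

The limit $e_j(+\infty)$ is independent of $j$, and it is multiplied by $e^\lambda$ under $j\to j+2$. It therefore vanishes if $e^\lambda\ne1$. If $\lambda=0$, it equals
$$\int(w_0+w_1)\,dt=\int(F\psi-PR')=4\int F\psi .$$
This also vanishes, because $\int F\psi=\int FA^2(b_0\psi)=3\int F\psi$.

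*Monotonicity.* Equations (12) and (13) give
$$\frac d{dt}\big(\mu_j|e_j|^2\big)=J_{j-1}-J_j-\frac{f_j-f_{j-1}}{m_{j-1}}|w_{j-1}|^2,\tag{14}$$
$$J_j=\frac{f_{j+1}|e_j|^2+f_j|e_{j+1}|^2-f_j|w_j|^2}{m_j}.$$
For $\iota=0$, the density, flux and last term all decay faster than any exponential. To see this we use Eq. (6), noting that tail integration preserves bounds $\prec$ by positive powers of the profiles.

For $x\ge0$ we have $u_j\prec1$, hence $e_j\prec y_j$. Moreover $\mu_j\prec1$ and $f_j<f_{j+1}\prec m_j$.

For $x\le0$ we have $P\prec R^2$ and $\varphi_-\prec R^2$. This gives $e_j\prec W^3$ and $m_j\asymp W^4$ for even $j$, and $e_j\prec R^5$ and $m_j\asymp R^6$ for odd $j$. Moreover $f_j\prec1$, $m_j\prec m_{j-1}$ and $\mu_j\prec1/m_j$.

Multiply Eq. (14) by $e^{-2\sigma t}$, integrate, and sum over $j=1,2$. The fluxes cancel by the shift relation, leaving
$$\sum_{j=1,2}\int e^{-2\sigma t}\Big[2\sigma\mu_j|e_j|^2+\frac{f_j-f_{j-1}}{m_{j-1}}|w_{j-1}|^2\Big]dt=0 .\tag{15}$$
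For $\sigma\ge0$ this forces $w=0$, so $u$ is a constant multiple of $y$. Hence either $U=0$, or $\lambda=0$ and $U\propto R'$. The Fredholm alternative completes the proof. ∎

### B. The scattering amplitude

The case $\iota=1$ describes a static strain ahead of the wave. The extra impulse carried by a bond is
$$\Phi(\lambda)=P(+\infty)=\int b_0e^{\lambda x}\,[1-T(\lambda)]^{-1}e^{-\lambda x}\,dx .\tag{16}$$
By the analytic Fredholm theorem, $\Phi$ is meromorphic for $-1<\operatorname{Re}\lambda<\nu$. We define the even function
$$\Gamma(\theta)=2|\sin(\theta/2)|\,|\Phi(i\theta)| .\tag{17}$$

**Proposition 2.** *The function $\Phi$ is not identically zero. Hence $\Gamma$ has only isolated zeros in $(0,\pi]$.*

*Proof.* Suppose $\Phi\equiv0$. Take $\iota=1$ and $\lambda$ in a small punctured disk around $0$. Then $P\prec R^2$ and $\varphi\prec1$ on the whole line. Put
$$v_j=e_j/y_j,\qquad s_j=v_{j-1}-v_{j+1},\qquad \tilde a_j=B_j/y_j^2 .$$
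Equation (13) becomes
$$\dot v_j=\tilde a_js_j,\qquad \dot s_j=\tilde a_{j-1}s_{j-1}-\tilde a_{j+1}s_{j+1}.\tag{18}$$
Since $e_j(\pm\infty)=0$, Eq. (6) gives
$$v_0,\tilde a_0\prec W^2,\qquad v_1,\tilde a_1,s_0\prec1,\qquad s_1\prec R^2 .$$
For imaginary $\lambda$, integrating $\frac d{dt}(\bar v_0s_0)$ and using the shift relation yields
$$\int\tilde a_0|s_0|^2dt=\int\tilde a_1|s_1|^2dt .\tag{19}$$

The solution $s$ is nonzero. Otherwise Eq. (18) and the shift relation would give $v=0$, hence $u\propto y$ and then $u=0$, contrary to $\psi(-\infty)=1$.

The functions $s_j$ are analytic in $\lambda$ on the punctured disk. The bounds above hold with a fixed exponential weight and with constants $O(|\lambda|^{-n})$ for some $n$. We may therefore replace $s$ by its leading Laurent coefficient at $\lambda=0$. This is a nonzero solution of the second equation in (18). It obeys the same bounds and Eq. (19), and now $s_{j+2}(t+1)=s_j(t)$. Thus
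$$s_1(t)=\int_{t-1}^t\tilde a_0s_0,\qquad s_0\not\equiv0 .$$

By Eq. (12), $s_j^*=y_j\mu_j$ is a positive solution of the same equation, with $\tilde a_js_j^*=f_j/y_j$. Both quantities vanish as $t\to+\infty$, so
$$s_1^*(t)=\int_{t-1}^t\tilde a_0s_0^*,\qquad s_0^*(t)=\int_t^{t+1}\tilde a_1s_1^* .$$
The Cauchy-Schwarz inequality gives
$$|s_1(t)|^2\le s_1^*(t)\int_{t-1}^t\tilde a_0|s_0|^2/s_0^* .$$
Multiplying by $\tilde a_1$ and integrating, we get $\int\tilde a_1|s_1|^2\le\int\tilde a_0|s_0|^2$. By Eq. (19) equality holds, so $s_0$ is a nonzero multiple of $s_0^*$.

However, $f_0(t-1)=f_2(t)>f_0(t)$, so $f_0$ is bounded away from zero for $t\le0$. Hence $s_0^*=f_0/(\tilde a_0W)$ grows faster than any exponential as $t\to-\infty$. This contradicts $s_0\prec1$. ∎

## VI. Decay rate and mean free path

We now prove the theorem. All limits are taken as $L\to\infty$.

### A. The wave on the ring

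Let $R_N=\sum_mR(\cdot+mN)$. On even $N$-periodic functions with the supremum norm, the operator $U\mapsto U-A^2(3R_N^2U)$ has a uniformly bounded inverse for large $N$. Otherwise there would be normalized approximate null vectors. Their maxima stay within a bounded distance of the pulse, so a subsequence converges locally to a nonzero even element of $\ker(1-T(0))$. Proposition 1 excludes this.

Since $|d|\le\varepsilon$, the function $R_N$ solves Eq. (1) up to a uniformly small error. The contraction principle gives a locally unique even solution $S$, continuous in the parameters, with $\|S-R_N\|_\infty\to0$.

The coefficients of the linearized lattice are uniformly bounded. We can thus fix $\nu$ so that every exponent has $\sigma\le\nu-1$. Outside a fixed neighborhood of the pulses, $|\varepsilon^2+3dS+S^2|\le e^{-3\nu}/2$ for large $L$. Taking a weighted supremum in Eq. (1) then gives
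$$|S(x)|\le Ce^{-3\nu|x|},\qquad |x|\le N/2 .\tag{20}$$

The total compression is proportional to $Nd+\int_{-N/2}^{N/2}S$. By continuity it vanishes for some $d=O(1/N)$, so the boundary condition $q_{n+N}=q_n$ is included.

### B. Summation over the laps

Fix a constant $C_0$. We call $\lambda$ admissible if $|\theta|\le\pi$, $\sigma\le\nu-1$ and $N\sigma\ge\ln L-C_0$.

Let $\zeta$ be the symbol of $\partial_x$, let $\chi(\zeta)=2\sinh(\zeta/2)$ be that of $\nabla$, and put $\Omega=(\zeta+\lambda)^2-\varepsilon^2\chi^2$. Denote by $\mathcal K$ and $\mathcal K_1$ the multipliers $\chi^2/\Omega$ and $\chi/\Omega$ on periodic functions. Equation (3) reads $U=\mathcal K(bU)$.

In the strip $|\operatorname{Re}\zeta|\le\nu$, the zeros of $\Omega$ are $\zeta(\pm\varepsilon)$, where $\zeta(\alpha)$ is the unique solution of
$$\zeta=-\lambda+\alpha\chi(\zeta),\qquad|\alpha|\le\varepsilon .$$
It satisfies $\operatorname{Re}\zeta=-\sigma[1+O(\varepsilon)]$ and $\zeta'(\alpha)=\chi/(1-\alpha\chi')$. For a function of $\alpha$, write $\langle h\rangle=[h(\varepsilon)-h(-\varepsilon)]/(2\varepsilon)$, understood as a derivative if $\varepsilon=0$.

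Let $K$ be the convolution kernel of $\chi^2/\Omega$ on the line. Moving the inversion contour to $\operatorname{Re}\zeta=\nu$ gives $K=O(e^{\nu x})$ and $K-K_\lambda=O(\varepsilon^2e^{\nu x})$. Moving it to $\operatorname{Re}\zeta=-\nu$ gives
$$K(x)=\langle\zeta'e^{\zeta x}\rangle+O(e^{-\nu x}).$$
Summing a geometric series, we obtain the periodic kernel
$$K^{\rm per}(x)=\sum_mK(x+mN)=K(x)+\langle g\zeta'e^{\zeta x}\rangle+O(e^{\nu|x|-\nu N}),\qquad g=\frac1{e^{-N\zeta}-1}.$$

Put $\xi=N\sigma-\ln L$. Since $\varepsilon\le1/L$, we have $|g|\le Ce^{-\xi/2}/L$. Estimating the difference quotient either directly or through $g'=N\zeta'g(1+g)$ gives
$$|\langle g\rangle|\le C\min(M,N)\max|g|\le C'e^{-\xi/2}.\tag{21}$$
The product rule $\langle gh\rangle=\langle g\rangle h(\varepsilon)+g(-\varepsilon)\langle h\rangle$ now yields, uniformly for admissible $\lambda$,
$$K^{\rm per}(x)=K_\lambda(x)+\langle g\rangle\chi(-\lambda)e^{-\lambda x}+o(1)e^{\nu|x|}.\tag{22}$$
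The same calculation, with $\zeta'$ replaced by $1/(1-\alpha\chi')$, bounds the periodic kernel of $\mathcal K_1$ by $Ce^{\nu|x|}$.

Define $\mathcal TU(x)=\int_{-N/2}^{N/2}K^{\rm per}(x-y)b(y)U(y)\,dy$. This operator is compact on $X$ and analytic in $\lambda$. Its fixed points are exactly the periodic solutions of Eq. (3). By Eqs. (20) and (22), in operator norm,
$$\mathcal T=T(\lambda)+\langle g\rangle\Pi(\lambda)+o(1),\qquad \Pi(\lambda)U=\chi(-\lambda)e^{-\lambda x}\int e^{\lambda y}b_0U\,dy .\tag{23}$$
To leading order, closing the ring therefore adds an operator of rank one.

### C. The translation mode

Because $1-T(0)$ is singular, small $\lambda$ needs a separate argument.

**Lemma 3.** *No sequence of admissible exponents tends to $0$ as $L\to\infty$.*

*Proof.* Suppose there is one. Then $\chi(-\lambda)\to0$, so $\mathcal T\to T(0)$. Along a subsequence, the normalized eigenfunctions converge to a nonzero multiple of $R'$. We may thus rescale them so that $U(1)=S'(1)$.

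Let $W_S=AF_S$, and let $Y$ be the periodic solution of $(\partial_x+\lambda)Y=\nabla(\varepsilon^2U+bU)$. Then $(\partial_x+\lambda)U=\nabla Y$. Integration by parts over a period gives $\lambda\int(F_SU+W_SY)=0$, which is the linearized conservation of energy. For $\tilde U=(U-S')/\lambda$ and $\tilde Y=(Y-W_S')/\lambda$ it reads
$$\int F_S(\tilde U+A\tilde Y)=0 .\tag{24}$$

With $Q=b\tilde U-F_S$, these functions obey
$$(\partial_x+\lambda)\tilde U=\nabla(\tilde Y-W_S),\qquad(\partial_x+\lambda)\tilde Y=\nabla(\varepsilon^2\tilde U+Q).$$
Solving this system gives
$$\tilde U=\mathcal K(Q-F_S)-\lambda\mathcal K_1W_S,\qquad A\tilde Y=\mathcal KQ+\lambda\mathcal K_1AQ-\varepsilon^2\mathcal KAW_S .$$
By Eqs. (20) and (22), the first relation says $(1-\mathcal T)\tilde U=-2R+o(1)$. Now $(1-T(0))R=-2R$, and $1-T(0)$ is bounded below on functions vanishing at $x=1$. Hence $\tilde U\to R+c_1R'$ in $X$ for a constant $c_1$.

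It follows that $Q\to2F+c_1F'$ and $A\tilde Y\to2R+c_1R'$. The left side of Eq. (24) then tends to $3\int R^4>0$, a contradiction. ∎

### D. The largest exponent

It suffices to prove Eq. (4) along sequences on which $N/M\to h\in[0,\infty]$.

Let $\lambda=i\theta+(\ln L+\xi)/N$, where $\xi$ is now complex and bounded. Write $\zeta_\theta(\alpha)$ for the purely imaginary root belonging to $\lambda=i\theta$. Since $\partial\zeta/\partial\lambda=-1/(1-\alpha\chi')$,
$$N\zeta(\alpha)=N\zeta_\theta(\alpha)-\ln L-\xi+\mathcal E(\alpha),\qquad \mathcal E(0)=0,\quad\mathcal E'=O(\ln L).$$
As $(\ln L)/L\to0$, this gives
$$\langle g\rangle=e^{-\xi}Z(\theta)+o(1),\qquad Z(\theta)=\langle e^{N\zeta_\theta}\rangle/L .\tag{25}$$
Moreover,
$$|Z(\theta)|=\frac ML\Big|\sin\Big(\frac NM\big[2\sin\tfrac\theta2+O(\varepsilon)\big]\Big)\Big| .$$

If $h<\infty$, then $|Z|$ converges uniformly to
$$Z_h(\theta)=\frac{|\sin(2h\sin\frac\theta2)|}{\min(h,1)},$$
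with $Z_0=2|\sin\frac\theta2|$. If $h=\infty$, then eventually $|Z|\le1$, and every $\theta\in(0,\pi)$ is a limit of points where $|Z|=1$. In that case we put $Z_\infty=1$. By Proposition 2,
$$\Theta_h=\sup_{0<\theta\le\pi}\Gamma(\theta)Z_h(\theta)>0 .$$
We claim that $e^{N\gamma/c}/L\to\Theta_h$.

*Lower bound.* Take $\theta_0\in(0,\pi)$ with $\Gamma(\theta_0)Z_h(\theta_0)>0$. Passing to a subsequence, choose $\theta\to\theta_0$ so that $Z(\theta)\to Z_*$ with $|Z_*|=Z_h(\theta_0)$. By Eq. (23) and Proposition 1, the operator $1-\mathcal T+\langle g\rangle\Pi$ is eventually invertible for $\xi$ in any fixed disk. So $\lambda$ is an exponent exactly when
$$\langle g\rangle\chi(-\lambda)\int b_0e^{\lambda x}\big[1-\mathcal T+\langle g\rangle\Pi\big]^{-1}e^{-\lambda x}dx=1 .$$
The left side is analytic in $\xi$ and converges locally uniformly to $e^{-\xi}Z_*\chi(-i\theta_0)\Phi(i\theta_0)$. Hurwitz's theorem gives exponents with
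$$\lambda\to i\theta_0,\qquad e^{N\sigma}/L\to\Gamma(\theta_0)Z_h(\theta_0).\tag{26}$$

*Upper bound.* By Eq. (26), an exponent of largest real part is admissible for some $C_0$. Pass to a subsequence with $\lambda\to\lambda_0$ and $\langle g\rangle\to g_0$. Lemma 3 gives $\lambda_0\neq0$, so $1-T(\lambda_0)$ is invertible. On the other hand, $1-T(\lambda_0)-g_0\Pi(\lambda_0)$ is singular by Eq. (23). Therefore
$$g_0\chi(-\lambda_0)\Phi(\lambda_0)=1 .$$
In particular $g_0\ne0$, and Eq. (21) shows that $N\sigma-\ln L$ is bounded. Thus $\lambda_0=i\theta_0$, and Eq. (25) gives $\limsup e^{N\sigma}/L\le\Gamma(\theta_0)Z_h(\theta_0)\le\Theta_h$. This proves the claim.

Finally, $\Gamma(\theta)\to0$ as $\theta\to0$. Otherwise Eq. (26) with $h=\infty$ and a diagonal choice would produce exponents forbidden by Lemma 3. Hence $\Gamma$ is continuous on $[0,\pi]$ and $0<\Theta_h<\infty$. The braces in Eq. (4), divided by $L$, also tend to $\Theta_h$. This proves Eqs. (4) and (5). ∎

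### E. Scaling laws

The two limits of Eq. (4) are
$$\frac{N\gamma}c=\begin{cases}\ln N+\ln\max_\theta\,[2\sin\frac\theta2\,\Gamma(\theta)]+o(1),&M\gg N\gg1,\\[2pt] \ln M+\ln\max_\theta\Gamma(\theta)+o(1),&N\gg M\gg1 .\end{cases}$$

Take $d=0$. Averaging $H$ over a time $1/c$ and using $\int W^2=\int R^4$, we find the energy
$$E=\frac{c^4}{\beta}[E_0+o(1)],\qquad E_0=\tfrac34\int R^4 .$$
Following Ref. [2], define the mean free path as $l=c/\gamma$. With relative errors tending to zero,
$$\gamma\simeq\frac1N\Big(\frac{\beta E}{E_0}\Big)^{1/4}\ln\min\Big\{N,\Big(\frac{\beta E}{k^2}\Big)^{1/4}\Big\},\qquad l\simeq\frac N{\ln\min(N,M)} .\tag{27}$$

For $M\gg N$ this gives the $\beta^{1/4}$ law and the $\beta$-independent mean free path proposed by Yuan and Zheng, together with their dependence on size. For $N\gg M$ the rate is instead proportional to $\beta^{1/4}\ln(\beta E/k^2)$, and $l$ decreases logarithmically with $\beta$.

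The theorem also covers every fixed $\beta>0$ in the thermodynamic limit. If $k>0$ and $E/N$ is fixed, then $M$ grows as $N^{1/4}$, and
$$\gamma\simeq\frac14\Big(\frac{\beta E}{NE_0}\Big)^{1/4}\frac{\ln N}{N^{3/4}} .\tag{28}$$
The ratio of the rates at any two fixed values of $\beta$ therefore tends to $(\beta_1/\beta_2)^{1/4}$. In the same limit, the Lyapunov estimate of Ref. [3] crosses over from $\beta^2$ to $\beta^{1/4}$. No rescaling that depends only on $N$ can make the Floquet rate converge to that curve.

## VII. Concluding remarks

We have shown that the fast solitary wave of the FPU-β lattice is unstable on every sufficiently long ring. Its largest amplification per lap is of order $\min(N,M)$ and is given asymptotically by Eq. (4). The limiting wave has no unstable mode on the line, so the growth comes from repeated encounters with the same phonons. Accordingly, the mean free path in Eq. (27) grows with the length of the ring and is not a bulk property.

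These results concern small perturbations and the departure from a neighborhood of the wave. They do not describe the final collapse measured in Ref. [2], or reflections at open ends. The threshold for $L$ is not explicit, so we make no numerical claim for $N=50$. The range of moderate Mach numbers, where the $\beta^{2/3}$ law and the multiple peaks of the lifetime were observed, remains to be analyzed.
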